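\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\begin{document}

\title{\textbf{Counting Rationales from Complete Choice Data}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of Kalai, Rubinstein and Spiegler (2002), every choice maximizes one of several linear orders. Apesteguia and Ballester (2010) left open whether the least number of orders can be found in polynomial time when all menus are observed. We show that it cannot, unless 3-SAT instances of size $\mu$ can be solved in time $2^{O(\sqrt{\mu/\log\mu})}$. The model with two orders is tractable: we characterize it by one condition on choice reversals, which can be tested in nearly linear time. For populations we obtain a tight bound that needs no complexity assumption. With $n$ alternatives and $2\le k\le n/4$ orders per agent, the smallest linear characterization of the aggregate choice probabilities has $(n!)^{\Theta(k)}$ inequalities.
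\end{abstract}

\section{Introduction}

Inconsistent choices are often attributed to a decision maker (DM) who has several preferences and uses different ones on different menus. Kalai, Rubinstein and Spiegler (2002) gave this idea its most permissive form. A list of linear orders, called \emph{rationales}, explains a DM if each of her choices is the best available alternative for some order on the list. A long enough list explains any behavior. The content of the model therefore lies in the \emph{least} number of rationales needed, which also measures how far the DM is from rationality.

\medskip
\textbf{Example 1.} An analyst sees what a household buys from each menu, but not which member makes the purchase. She wants to know whether two decision makers can account for the data and, if not, how many are required.

\medskip
\textbf{Example 2.} A second analyst sees only market shares, aggregated over many households. If every household had one preference, she could test her model with the Block--Marschak inequalities. She wants a comparable test for households with two preferences each.

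\medskip
We study both problems on the domain usually assumed in choice theory, where all $N=2^n-1$ menus of $n$ alternatives are observed. On this domain the usual tools for proving intractability say little. The data set is so large that trying every list of rationales takes only quasi-polynomial time, namely $N^{O(\log N\log\log N)}$. The problem is thus unlikely to be NP-hard, and one might hope that complete data reveal the rationales directly.

We obtain three results. First, this hope is justified for two rationales. A single chain of menus divides the DM's choice reversals into $n$ groups, and each group must be charged as a whole to one rationale. This gives a characterization, a test that runs in nearly linear time, and a description of all representations.

Second, and this is our main result, the hope fails in general. A complete choice function on $n$ alternatives can encode any 3-SAT instance of size proportional to $n^2\log n$. Under a mild hypothesis on satisfiability, counting rationales then takes time $N^{(\log N)^{1-o(1)}}$.

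Third, the analyst of Example 2 has no test of the kind she wants. For $2\le k\le n/4$, describing populations of DMs with $k$ rationales takes $(n!)^{\Theta(k)}$ linear inequalities, even if auxiliary variables are allowed. This result is unconditional.

\subsection{Related Literature}

Kalai, Rubinstein and Spiegler (2002) show that $n-1$ rationales always suffice and that almost every choice function needs that many. Apesteguia and Ballester (2010) prove that finding the least number is NP-hard when the collection of observed menus is arbitrary. For complete data they note the quasi-polynomial upper bound and leave polynomial solvability open. Demuynck (2011) proves NP-completeness on arbitrary collections of menus for each fixed number $k\ge2$ of rationales. These hardness results do not carry over to complete data, because filling in the missing menus enlarges the input exponentially. Indeed, Theorem \ref{two} shows that the case $k=2$ becomes easy. We know of no earlier lower bound for complete data.

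Positive results are available for models with more structure. Bhardwaj and LiCalzi (2026) axiomatize particular rules that assign menus to two rationales, whereas we leave the assignment unrestricted. Kopylov (2019) constructs minimal lists of orders when the analyst sees the best alternatives of \emph{all} the orders in each menu. Recovering revealed relations from choice reversals is a technique used for two-stage procedures by Horan (2016) and Bhardwaj and Manocha (2021).

Our lower bounds use several ideas from theoretical computer science. Hardness for problems solvable in quasi-polynomial time goes back to Megiddo and Vishkin (1988) and Papadimitriou and Yannakakis (1996). Packing logarithmically many Boolean variables into one many-valued variable is a device of Lokshtanov, Marx and Saurabh (2011). Kim and Gon\c{c}alves (2013) store such a variable as the position of an element among reference points in an order. Theorem \ref{pop} follows the method of Fiorini et al.\ (2015), which locates a correlation polytope inside the polytope of interest, and uses the bound of Kaibel and Weltge (2015). Its benchmark is the characterization of random utility by Falmagne (1978).

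Section \ref{prelim} sets up the model. Section \ref{char} characterizes choice with two rationales. Section \ref{count} contains the main result, and Section \ref{popsec} treats populations. Section \ref{iden} discusses identification and Section \ref{final} concludes. The Appendix contains the proofs not given in the text.

\section{Preliminaries}\label{prelim}

Let $X$ be a set of $n$ alternatives. A \emph{menu} is a non-empty subset of $X$, so there are $N=2^n-1$ menus. We write $[k]=\{1,\dots,k\}$, and logarithms are to base $2$ unless indicated otherwise.

An \emph{observation} is a pair $(x,S)$ with $x\in S$, meaning that $x$ is chosen from the menu $S$. A \emph{data set} is a collection of observations with at most one choice for each menu. A \emph{choice function} $c$ is a data set that specifies a choice $c(S)$ for every menu. As the input of an algorithm, it is a table with $N$ entries.

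A \emph{rationale} is a strict linear order $\succ$ on $X$, and $\max(S,\succ)$ is its best element in $S$. The rationale \emph{explains} $(x,S)$ if $x=\max(S,\succ)$.

\begin{defn}
A list $(\succ_1,\dots,\succ_k)$ of rationales \textbf{represents} a data set if every observation is explained by at least one of them. For a choice function $c$, the least length of such a list is denoted by $r(c)$.
\end{defn}

Repetitions are allowed, so $r(c)\le k$ exactly when some list of length $k$ represents $c$.

\section{Behavioral Characterization}\label{char}

\subsection{Leaders and reversals}

Offer the DM the whole of $X$, remove her choice, and repeat. This gives menus and alternatives
\[
X_1=X,\qquad z_j=c(X_j),\qquad X_{j+1}=X_j\setminus\{z_j\}\qquad (j\in[n]).
\]
The \emph{leader} of a menu $S$ is its element $z_j$ of smallest index. Thus $z_j\in S\subseteq X_j$, and a rational DM would choose $z_j$ from $S$. We call $S$ a \emph{reversal at $z_j$} if its leader is $z_j$ and $c(S)\ne z_j$. For each $j$, define
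\begin{align*}
A_j&=\{(z_j,y): y\in X_{j+1}\},\\
B_j&=\{(c(S),y): S\text{ is a reversal at }z_j,\ y\in S\setminus\{c(S)\}\}.
\end{align*}
A rationale that explains the choice from $X_j$ contains $A_j$, and it explains no reversal at $z_j$. If there is only one other rationale, that one must contain all of $B_j$. For $J\subseteq[n]$, with complement $J^c$, put
\[
R_J=\bigcup_{j\in J}A_j\ \cup\ \bigcup_{j\in J^c}B_j .
\]
This relation collects what is revealed about a rationale that takes responsibility for the menus $X_j$ with $j\in J$.

\medskip
\textbf{Example 3.} Let $X=\{x,y,z\}$, with $c(X)=c(\{x,y\})=x$, $c(\{y,z\})=y$ and $c(\{x,z\})=z$. Then $(z_1,z_2,z_3)=(x,y,z)$, and the only reversal is $\{x,z\}$. For $J=\{1,2,3\}$, the relation $R_J$ ranks $x$ over $y$ over $z$, while $R_{J^c}=\{(z,x)\}$.

\subsection{Axiom}

\textbf{Split Acyclicity}: There is a set $J\subseteq[n]$ such that neither $R_J$ nor $R_{J^c}$ has a cycle.

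\begin{theorem}\label{two}
A choice function $c$ has $r(c)\le2$ if and only if it satisfies Split Acyclicity. This can be decided, and a representation found if one exists, in time $N(\log N)^{O(1)}$.
\end{theorem}

\paragraph{Outline of the proof:}
A priori there are $2^N$ ways to divide the menus between two rationales. Once the $n$ menus $X_1,\dots,X_n$ have been divided, the reversals are forced onto specific rationales, and all other menus are explained automatically. Only $2^n=N+1$ divisions remain, and each requires two tests of acyclicity.

\section{Counting Rationales}\label{count}

A \emph{3-CNF formula} is a conjunction of clauses, each a disjunction of one, two or three literals. Its \emph{size} is the larger of its number of variables and its number of clauses. The problem 3-SAT asks whether such a formula is satisfiable.

\begin{theorem}\label{main}
Let $n$ be sufficiently large and let $5\le k\le n/4$. Given a 3-CNF formula of size at most $(kn\log n)/500$, one can compute in time $N(\log N)^{O(1)}$ a choice function $c$ on $n$ alternatives such that $r(c)\le k$ if and only if the formula is satisfiable.
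\end{theorem}

Here and below, ``sufficiently large'' refers to an absolute constant that does not depend on $k$. A list of $k$ rationales holds at most $kn\log n$ bits. The theorem shows that complete data can make a fixed fraction of these bits spell out a solution of an arbitrary satisfiability problem.

\paragraph{Outline of the proof:}
One rationale is spent on the menus in which we have no interest. Each of the others is made to rank a distinctive marker highly. By placing markers in a menu, we then control which rationales may explain the choice from it. A variable with many values is stored as the position of one alternative in two rationales, which order a set of reference alternatives in opposite directions. A single observation that involves four rationales can rule out any given pair of values for two such variables. The same alternatives are reused in every group of four rationales, so the capacity grows with the product of $k$ and $n$.

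\begin{corollary}\label{cor}
Consider 3-SAT on formulas of size $\mu$.
\begin{itemize}
\item[(i)] If $r(c)$ can be computed in time polynomial in $N$, then 3-SAT can be solved in time $2^{O(\sqrt{\mu/\log\mu})}$.
\item[(ii)] If $r(c)$ can be computed in time $N^{O((\log N)^{\gamma})}$ for some $0\le\gamma<1$, then 3-SAT can be solved in time $2^{O(\mu^{(1+\gamma)/2})}$.
\item[(iii)] If, for some fixed $k\ge5$, one can decide whether $r(c)\le k$ in time polynomial in $N$, then 3-SAT can be solved in time $2^{O(\mu/\log\mu)}$.
\end{itemize}
\end{corollary}

Ruling out a polynomial algorithm requires some assumption, since one exists if $\mathrm{P}=\mathrm{NP}$. By part (i), it is enough that 3-SAT cannot be solved in time $2^{O(\sqrt{\mu})}$. Part (ii) gives more under the following hypothesis.

\medskip
\textbf{(H)} There is no $\varepsilon>0$ for which 3-SAT can be solved in time $2^{O(\mu^{1-\varepsilon})}$.
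\medskip

Exhaustive search over lists of at most $n-1$ rationales takes time $N^{O(\log N\log\log N)}$. Under (H), part (ii) shows that the power of $\log N$ in this exponent cannot be lowered.\footnote{Hypothesis (H) asks for much less than the Exponential Time Hypothesis, because it allows 3-SAT to be solved in time $2^{o(\mu)}$, or even $2^{\mu/(\log\mu)^{100}}$. The distinction matters, since a refutation of the Exponential Time Hypothesis has recently been announced (see the references in Jansen, 2026). We do not use that hypothesis.}

\section{Populations}\label{popsec}

For a choice function $c$, let $\chi_c(x,S)$ be $1$ if $c(S)=x$ and $0$ otherwise. If every member of a population has at most $k$ rationales, then the vector $\rho$ of aggregate choice probabilities lies in the polytope
\[
\mathcal P_{n,k}=\operatorname{conv}\{\chi_c: r(c)\le k\},
\]
and every point of this polytope arises from such a population.

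\begin{defn}
A \textbf{linear characterization} of a polytope $\mathcal P$ is a system of linear equations and weak inequalities in $\rho$ and auxiliary variables $w$ that has a solution $w$ exactly when $\rho\in\mathcal P$. The least number of inequalities in such a system is denoted by $\operatorname{xc}(\mathcal P)$.
\end{defn}

The number $\operatorname{xc}(\mathcal P)$ is known as the extension complexity of $\mathcal P$. The polytope $\mathcal P_{n,1}$ is the random utility model, and the theorem of Falmagne (1978) gives $\operatorname{xc}(\mathcal P_{n,1})=O(nN)$. Already with a second rationale, no polynomial in $N$ suffices.

\begin{theorem}\label{pop}
Let $n$ be sufficiently large and let $2\le k\le n/4$. Then
\[
2^{(kn\log n)/60}\ \le\ \operatorname{xc}(\mathcal P_{n,k})\ \le\ kN\,(n!)^k .
\]
In particular, $\operatorname{xc}(\mathcal P_{n,k})=(n!)^{\Theta(k)}$.
\end{theorem}

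\paragraph{Outline of the proof:}
Let one rationale decide between two alternatives, and another rationale between two other alternatives. We offer four versions of the combined menu, one for each guess about the two winners. A guess succeeds if either guessed alternative is chosen. The guess that names both losers cannot succeed, so at most three succeed. On the face of $\mathcal P_{n,k}$ where three always succeed, the choice probabilities reveal the \emph{joint} distribution of the two comparisons. This is enough to map a face onto a large correlation polytope.

\section{Identification}\label{iden}

\subsection{Class of representations}

With two rationales, the relations $R_J$ contain everything that choices reveal.

\begin{proposition}\label{class}
A pair $(\succ_1,\succ_2)$ of rationales represents $c$ if and only if there is a set $J\subseteq[n]$ such that $\succ_1$ contains $R_J$ and $\succ_2$ contains $R_{J^c}$.
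\end{proposition}

\subsection{Small sets of alternatives do not suffice}

Although the test in Theorem \ref{two} is fast, it cannot be replaced by conditions that each involve a bounded number of alternatives.

\begin{proposition}\label{small}
For every $n\ge4$ there is a choice function $c$ with $r(c)>2$ whose restriction to the menus within any proper subset of $X$ is represented by two rationales.
\end{proposition}

\section{Final remarks}\label{final}

Observing every menu makes the model with two rationales easy to test, but under (H) it does not make rationales easy to count. For aggregate data, concise linear tests are lost as soon as a second rationale is admitted.

Two questions remain. The first concerns individual data with a \emph{fixed} number $k\ge3$ of rationales. We prove no lower bound for $k=3$ or $k=4$, and for fixed $k\ge5$ the conclusion of Corollary \ref{cor}(iii) does not contradict (H). The second concerns the range $n/4<k<n-1$ in Theorem \ref{pop}. At $k=n-1$ the model imposes no restriction, so the size of the smallest characterization must eventually fall back to $O(nN)$.

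\appendix
\section{Appendix}

\subsection{Proofs of Proposition \ref{class} and Theorem \ref{two}}

\begin{proof}[Proof of Proposition \ref{class}]
We begin with necessity. Let $(\succ_1,\succ_2)$ represent $c$, and put $J=\{j: z_j=\max(X_j,\succ_1)\}$. Take $j\in J$. Then $\succ_1$ contains $A_j$. If $S$ is a reversal at $z_j$, then $z_j\in S\subseteq X_j$, so $\max(S,\succ_1)=z_j\ne c(S)$. Hence $c(S)=\max(S,\succ_2)$, and $\succ_2$ contains $B_j$. For $j\in J^c$ we have $z_j=\max(X_j,\succ_2)$, and the same argument shows that $\succ_2$ contains $A_j$ and $\succ_1$ contains $B_j$. Thus $\succ_1$ contains $R_J$ and $\succ_2$ contains $R_{J^c}$.

For sufficiency, suppose these inclusions hold, and let $S$ have leader $z_j$. By symmetry assume $j\in J$. If $c(S)=z_j$, then $\succ_1$ explains this choice because it contains $A_j$. Otherwise $S$ is a reversal at $z_j$, and $\succ_2$ explains the choice because it contains $B_j$.
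\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
A relation is contained in a linear order exactly when it has no cycle, so the equivalence follows from Proposition \ref{class}. The sequence $z_1,\dots,z_n$ requires $n$ entries of the table, and one pass through the table gives all the $B_j$. For each of the $N+1$ sets $J$, forming $R_J$ and $R_{J^c}$ and attempting to sort them topologically takes time polynomial in $n=\log(N+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use three lemmas. The first completes a data set at the cost of one rationale.

\begin{lemma}\label{complete}
Let $\mathcal D$ be a data set on $Z$ in which $Z$ itself is not an observed menu, and let $X\supsetneq Z$. There is a choice function $c$ on $X$ such that $r(c)\le K+1$ if and only if $K$ rationales represent $\mathcal D$.
\end{lemma}

\begin{proof}
Fix $o\in X\setminus Z$ and a rationale $\succ_0$ on $X$ with $o$ on top. For each $(x,S)\in\mathcal D$, call $S\cup\{o\}$ \emph{special} and set $c(S\cup\{o\})=x$. On all other menus, let $c$ maximize $\succ_0$.

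If $K$ rationales represent $\mathcal D$, extend them by placing $X\setminus Z$ at the bottom. They explain the choices from special menus, and $\succ_0$ explains the rest.

Conversely, let $K+1$ rationales represent $c$. The menu $X$ is not special, so $c(X)=o$ and one of the rationales has $o$ on top. That rationale explains no choice from a special menu. The other $K$ therefore explain all these choices, and their restrictions to $Z$ represent $\mathcal D$.
\end{proof}

The second lemma lets us specify which rationales may explain an observation. A \emph{requirement} on a set $Y$ is a triple $(x,T,I)$ with $x\in Y$, $T\subseteq Y\setminus\{x\}$ and $\emptyset\ne I\subseteq[K]$. A list $(\succ_1,\dots,\succ_K)$ \emph{meets} it if, for some $i\in I$, we have $x\succ_i y$ for all $y\in T$.

\begin{lemma}\label{labels}
Let $\mathcal R$ be a set of requirements on $Y$. There is a data set $\mathcal D$ on a set $Z$ of $2(|Y|+K)$ alternatives, in which $Z$ is not an observed menu, such that $K$ rationales represent $\mathcal D$ if and only if some list of $K$ rationales on $Y$ meets all of $\mathcal R$.
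\end{lemma}

\begin{proof}
Add \emph{markers} $g_1,\dots,g_K$ to $Y$, and call the resulting set $Y'$. Then add a \emph{tag} $\tau_y$ for each $y\in Y'$, and call the resulting set $Z$. The data set consists of the following observations:
\begin{itemize}
\item[(a)] for each $i\in[K]$, the marker $g_i$ is chosen from $Y'\cup\{\tau_{g_i}\}$;
\item[(b)] for each $(x,T,I)\in\mathcal R$, the alternative $x$ is chosen from $\{x,\tau_x\}\cup T\cup\{g_i:i\notin I\}$.
\end{itemize}
Each of these menus contains exactly one tag, which determines the choice. Hence no menu receives two choices, and no menu equals $Z$.

Suppose $(\succ_1,\dots,\succ_K)$ meets $\mathcal R$. Extend $\succ_i$ by placing $g_i$ on top, and all other markers and all tags below $Y$. Then $\succ_i$ explains the $i$th observation in (a). If $(x,T,I)$ is met through $i\in I$, then $g_i$ is absent from the corresponding menu in (b), so $\succ_i$ explains that observation.

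Conversely, let $K$ rationales represent $\mathcal D$. By (a), each of the $K$ markers is the best element of $Y'$ for some rationale. Different markers need different rationales, so we can number the rationales so that $g_i=\max(Y',\succ_i)$ for all $i$. The observation for $(x,T,I)$ cannot be explained by $\succ_i$ with $i\notin I$, since $g_i$ is in the menu and $g_i\succ_i x$. It is therefore explained by some $\succ_i$ with $i\in I$, and the requirement is met.
\end{proof}

The third lemma encodes a constraint problem. Fix positive integers $\kappa,m,M$, and let $U=[\kappa]\times[m]$. Let $F\subseteq U\times U\times[M]\times[M]$ be a set of forbidden quadruples. A pair of maps $\alpha,\beta:U\to[M]$ \emph{avoids} $F$ if $(u,v,\alpha(u),\beta(v))\notin F$ for all $u,v\in U$.

\begin{lemma}\label{gadget}
Let $K\ge4\kappa$. There is a set $\mathcal R$ of requirements on $2m+M^2$ alternatives that can be met by $K$ rationales if and only if some pair $(\alpha,\beta)$ avoids $F$.
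\end{lemma}

\begin{proof}
The alternatives are $d_1,\dots,d_m$, $e_1,\dots,e_m$ and $p_{ab}$ for $a,b\in[M]$. Define the rows $P_a=\{p_{ab}:b\in[M]\}$ and the columns $Q_b=\{p_{ab}:a\in[M]\}$. Name $4\kappa$ of the indices in $[K]$ by pairs $(s,h)\in[\kappa]\times[4]$. The remaining rationales play no role.

For each $(s,j)\in U$, impose the \emph{position requirements}
\begin{gather*}
\big(d_j,P_1,\{(s,1)\}\big),\qquad \big(d_j,P_M,\{(s,2)\}\big),\\
\big(d_j,\ P_a\cup P_{a+1},\ \{(s,1),(s,2)\}\big)\qquad(1\le a<M).
\end{gather*}
Impose also their counterparts with $e_j$ in place of $d_j$, columns in place of rows, and $(s,3),(s,4)$ in place of $(s,1),(s,2)$. For each $(u,v,a,b)\in F$, with $u=(s,j)$ and $v=(s',j')$, impose the \emph{test requirement}
\[
\big(p_{ab},\ \{d_j,e_{j'}\},\ \{(s,1),(s,2),(s',3),(s',4)\}\big).
\]

Suppose a list of rationales meets all these requirements. For $u=(s,j)$, let $\alpha(u)$ be the largest $a$ such that $d_j$ is above all of $P_a$ in rationale $(s,1)$. It exists by the first position requirement. We claim that $d_j$ is also above all of $P_{\alpha(u)}$ in rationale $(s,2)$. If $\alpha(u)=M$, this is the second position requirement. Otherwise, the position requirement with $a=\alpha(u)$ is not met through $(s,1)$, by maximality. It is therefore met through $(s,2)$, which proves the claim. In the same way, for each $v=(s',j')$ there is a value $\beta(v)$ such that $e_{j'}$ is above all of $Q_{\beta(v)}$ in both $(s',3)$ and $(s',4)$.

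Now take any $u=(s,j)$ and $v=(s',j')$, and let $a=\alpha(u)$ and $b=\beta(v)$. The alternative $p_{ab}$ lies in $P_a\cap Q_b$. It is thus below $d_j$ in $(s,1)$ and $(s,2)$, and below $e_{j'}$ in $(s',3)$ and $(s',4)$. A test requirement for $(u,v,a,b)$ would fail, so this quadruple is not in $F$. Hence $(\alpha,\beta)$ avoids $F$.

Conversely, let $(\alpha,\beta)$ avoid $F$. In rationale $(s,1)$, list the rows from top to bottom as $P_M,\dots,P_1$. In rationale $(s,2)$, list them as $P_1,\dots,P_M$. In both, insert each $d_j$ in the gap directly above the row $P_{\alpha(s,j)}$, and place $e_1,\dots,e_m$ at the bottom. Define $(s,3)$ and $(s,4)$ in the same way from the columns, the alternatives $e_j$ and the map $\beta$, with $d_1,\dots,d_m$ at the bottom. All unspecified comparisons are arbitrary.

The alternative $d_j$ is above $P_a$ in $(s,1)$ when $a\le\alpha(s,j)$, and in $(s,2)$ when $a\ge\alpha(s,j)$. This gives the position requirements for $d_j$, and those for $e_j$ follow likewise. Consider the test requirement for $(u,v,a,b)\in F$. We have $a\ne\alpha(u)$ or $b\ne\beta(v)$. The alternative $p_{ab}$ is above both $d_j$ and $e_{j'}$ in $(s,1)$ if $a>\alpha(u)$, in $(s,2)$ if $a<\alpha(u)$, in $(s',3)$ if $b>\beta(v)$, and in $(s',4)$ if $b<\beta(v)$. So every test requirement is met.
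\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set
\[
K=k-1,\quad \kappa=\lfloor K/4\rfloor,\quad m=\lfloor n/12\rfloor,\quad \ell=\lfloor\tfrac12\log_3 m\rfloor,\quad M=3^{\ell}.
\]
Since $k\ge5$, we have $\kappa\ge k/8$. For large $n$, we also have $m\ge n/13$ and $\ell\ge(\log n)/4$. Hence $\kappa m\ell\ge(kn\log n)/416$, which exceeds the size of the formula. We can therefore divide the variables into blocks $V_u$ $(u\in U)$ and the clauses into blocks $C_v$ $(v\in U)$, each with at most $\ell$ members. Empty blocks are allowed.

A block $V_u$ has at most $2^\ell\le M$ truth assignments. Fix a map from $[M]$ onto them. A block $C_v$ admits at most $3^\ell=M$ ways of selecting one literal from each of its clauses. Fix a map from $[M]$ onto these selections. Put $(u,v,a,b)$ in $F$ if selection $b$ for $C_v$ includes a literal whose variable lies in $V_u$ and which is false under assignment $a$.

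A pair $(\alpha,\beta)$ then describes a truth assignment together with one literal from every clause, and all such combinations occur. The pair avoids $F$ exactly when all the selected literals are true. Thus $F$ can be avoided if and only if the formula is satisfiable.

Apply Lemma \ref{gadget} and then Lemma \ref{labels}. Since $M^2\le m$, the resulting data set uses
\[
2(2m+M^2+K)\le 6m+2k-2\le n-2
\]
alternatives. Lemma \ref{complete} now gives a choice function $c$ on $n$ alternatives with $r(c)\le k$ exactly when the formula is satisfiable. The set $F$, the requirements and the data set can be constructed in time polynomial in $n$. Each of the $N$ entries of $c$ can then be computed in time polynomial in $n$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

For (i) and (ii), let $n$ be the least sufficiently large multiple of $4$ with $(n^2\log n)/2000\ge\mu$, and let $k=n/4$. Then $n=O(\sqrt{\mu/\log\mu})$. Construct $c$ by Theorem \ref{main} and compute $r(c)$. The total time is $2^{O(n)}$ in case (i), and $2^{O(n^{1+\gamma})}$ in case (ii). For (iii), take the least sufficiently large $n\ge4k$ with $(kn\log n)/500\ge\mu$. Then $n=O(\mu/\log\mu)$, and the total time is $2^{O(n)}$. \qed

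\subsection{Proof of Theorem \ref{pop}}

\subsubsection{The upper bound}

For every list $\pi=(\succ_1^\pi,\dots,\succ_k^\pi)$ of rationales, introduce a variable $\lambda_\pi$, and variables $w_{\pi,S,i}\ge0$ for all menus $S$ and all $i\in[k]$. Impose the equations
\[
\sum_\pi\lambda_\pi=1,\qquad \sum_{i}w_{\pi,S,i}=\lambda_\pi,\qquad
\rho(x,S)=\sum_{(\pi,i):\ \max(S,\succ_i^\pi)=x}w_{\pi,S,i}.
\]
Every $\chi_c$ with $r(c)\le k$ admits a solution, and hence so does every point of $\mathcal P_{n,k}$. Conversely, given a solution, draw $\pi$ with probability $\lambda_\pi$. Then, independently for each menu $S$, use rationale $i$ with probability $w_{\pi,S,i}/\lambda_\pi$. This produces a random choice function $c$ with $r(c)\le k$ and $\mathbb E\chi_c=\rho$. The system has $kN(n!)^k$ inequalities.

\subsubsection{The lower bound}

The number $\operatorname{xc}$ does not increase when we pass to a face of a polytope or to an affine image of it, since both operations only add equations and auxiliary variables. We also use the following published result.

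\medskip
\noindent\textbf{Theorem} (Kaibel and Weltge, 2015). \emph{The correlation polytope $\mathrm{COR}(\mu)=\operatorname{conv}\{\xi\xi^{\top}:\xi\in\{0,1\}^\mu\}$ satisfies $\operatorname{xc}(\mathrm{COR}(\mu))\ge(3/2)^\mu$.}
\medskip

Set
\[
\kappa=\lfloor k/2\rfloor,\quad m=\lfloor n/8\rfloor,\quad \ell=\lfloor\log m\rfloor,\quad M=2^\ell,\quad \mu=\kappa m\ell .
\]
For large $n$ we have $\kappa\ge k/3$, $m\ge n/9$ and $\ell\ge0.9\log n$, so $\mu\ge(kn\log n)/30$. Since $(3/2)^\mu\ge2^{\mu/2}$, it suffices to map a face of $\mathcal P_{n,k}$ affinely onto $\mathrm{COR}(\mu)$.

Choose in $X$ the disjoint sets
\[
D=\{d_1,\dots,d_m,p_1,\dots,p_M\},\qquad E=\{e_1,\dots,e_m,q_1,\dots,q_M\},
\]
a set $G=\{g_1,\dots,g_k\}$ of markers, and tags $\tau_1,\dots,\tau_{\max(k,4)}$. This uses at most $4m+n/2\le n$ alternatives. For $I\subseteq[k]$, write $G_{-I}=\{g_i:i\notin I\}$. Call the indices $1,\dots,\kappa$ \emph{left} and the indices $\kappa+1,\dots,2\kappa$ \emph{right}.

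Starting from all choice functions with $r(c)\le k$, we impose conditions (F1)--(F4) in turn. Each says that certain affine functions of $\chi_c$ attain bounds that hold for all the choice functions still under consideration. The convex hull of the surviving vectors $\chi_c$ is therefore a face of $\mathcal P_{n,k}$.

\medskip
\textbf{(F1)} $c(D\cup E\cup G\cup\{\tau_i\})=g_i$ for every $i\in[k]$.
\medskip

This condition sets some coordinates of $\chi_c$ to their upper bound $1$. For each surviving $c$, fix a representation of length $k$. As in Lemma \ref{labels}, number it so that $g_i$ is the best element of $D\cup E\cup G$ under $\succ_i$. It follows that
\begin{equation}\label{star}
G_{-I}\subseteq S\ \text{ and }\ c(S)\in D\cup E\quad\Longrightarrow\quad c(S)=\max(S,\succ_i)\ \text{ for some }i\in I.
\end{equation}
Say that $c$ \emph{puts $x$ over $y$ at $i$} if $c(\{x,y\}\cup G_{-\{i\}})=x$, where $x,y\in D\cup E$ are distinct. By \eqref{star}, this implies $x\succ_i y$.

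\medskip
\textbf{(F2)} At every left index, $c$ puts each element of $D$ over each element of $E$, each $p_{a+1}$ over $p_a$, and each $d_j$ over $p_1$. At every right index, $c$ puts each element of $E$ over each element of $D$, each $q_{b+1}$ over $q_b$, and each $e_j$ over $q_1$.
\medskip

This again sets coordinates to $1$. For $u=(i,j)$ with $i$ left and $v=(i',j')$ with $i'$ right, where $j,j'\in[m]$, there are now unique values $\alpha(u),\beta(v)\in[M]$ such that
\[
d_j\succ_i p_a\iff a\le\alpha(u),\qquad e_{j'}\succ_{i'}q_b\iff b\le\beta(v).
\]

Fix such $u,v$, and fix $a,b\in[M]$. Assign the tags $\tau_1,\dots,\tau_4$ bijectively to the four pairs $(x,y)\in\{d_j,p_a\}\times\{e_{j'},q_b\}$, writing $\tau_{xy}$ for the tag of $(x,y)$. Define
\[
S_{xy}=\{d_j,p_a,e_{j'},q_b,\tau_{xy}\}\cup G_{-\{i,i'\}},\qquad
H_{xy}=\chi_c(x,S_{xy})+\chi_c(y,S_{xy})\in\{0,1\}.
\]
Let $x^*$ be the better of $d_j,p_a$ under $\succ_i$, and let $y^*$ be the better of $e_{j'},q_b$ under $\succ_{i'}$. By (F2), $x^*$ is the best of these four alternatives under $\succ_i$, and $y^*$ is the best under $\succ_{i'}$. By \eqref{star}, if $c(S_{xy})$ is one of the four, it is $x^*$ or $y^*$. Hence $H_{xy}=0$ for the pair with $x\ne x^*$ and $y\ne y^*$, and so $\sum_{(x,y)}H_{xy}\le3$.

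\medskip
\textbf{(F3)} $\sum_{(x,y)}H_{xy}=3$ for all $u,v,a,b$.
\medskip

Under (F3), $H_{xy}$ vanishes only for the pair of losers. Applying this to the pair $(p_a,q_b)$ gives
\[
\mathbf 1[\alpha(u)\ge a]\cdot\mathbf 1[\beta(v)\ge b]=1-H_{p_aq_b}.
\]
As $(a,b)$ varies, the products on the left form a basis of the real functions of the pair $(\alpha(u),\beta(v))\in[M]^2$. Consequently, on the choice functions that satisfy (F1)--(F3), every function of such a pair agrees with a fixed affine function of $\chi_c$.

Identify $[M]$ with $\{0,1\}^\ell$. Concatenating the values of $\alpha$ gives a vector $\xi\in\{0,1\}^\mu$, and concatenating those of $\beta$ gives $\eta\in\{0,1\}^\mu$. Each of the quantities $\xi_h\eta_{h'}$ and $(\xi_h-\eta_h)^2$ depends on a single pair $(\alpha(u),\beta(v))$, so it is affine in $\chi_c$. In particular, $\sum_h(\xi_h-\eta_h)^2$ is a non-negative affine function on the surviving choice functions.

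\medskip
\textbf{(F4)} $\sum_h(\xi_h-\eta_h)^2=0$, that is, $\xi=\eta$.
\medskip

The affine map $\chi_c\mapsto\xi\eta^\top$ sends the face defined by (F1)--(F4) into $\mathrm{COR}(\mu)$. To show that it is onto, it suffices to realize every pair $(\alpha,\beta)$ by a choice function that satisfies (F1)--(F3).

Given $(\alpha,\beta)$, let every $\succ_i$ have $g_i$ on top. For left $i$, continue with $D$, then $E$, then all other alternatives. Within $D$, use the order $p_M,\dots,p_1$ from the top, with each $d_j$ in the gap directly above $p_{\alpha(i,j)}$. For right $i$, continue with $E$, arranged in the same way according to $\beta$, then $D$, then all other alternatives. If $k$ is odd, the rest of $\succ_k$ is arbitrary.

The menus named in (F1)--(F3) are distinct. Those in (F2) are the ones without a tag, and those in (F1) are the ones that contain all of $D\cup E$. Within each condition, a menu determines its indices and alternatives. We may therefore define $c$ separately on each of them. On a menu of (F1) or (F2) with index $i$, maximize $\succ_i$. On $S_{xy}$, maximize $\succ_i$ if $x=x^*$, which selects $x^*$, and otherwise maximize $\succ_{i'}$, which selects $y^*$. On all remaining menus, maximize $\succ_1$.

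Then $r(c)\le k$, and (F1) and (F2) hold. Moreover, $H_{xy}=1$ exactly when $x=x^*$ or $y=y^*$. So (F3) holds, and the values $H_{p_aq_b}$ are those of the given pair $(\alpha,\beta)$. This completes the proof. \qed

\subsection{Proof of Proposition \ref{small}}

Let $X=\{w,x_1,\dots,x_{n-1}\}$, with indices taken modulo $n-1$, and fix a rationale $\succ_0$ with $w$ on top. Set $c(\{w,x_i,x_{i+1}\})=x_i$ for each $i$, and let $c$ maximize $\succ_0$ on all other menus.

Since $n\ge4$, we have $z_1=c(X)=w$, and the exceptional triples are reversals at $w$. Thus $B_1$ contains all the pairs $(x_i,x_{i+1})$, which form a cycle. For every $J$, one of $R_J$ and $R_{J^c}$ contains $B_1$. Hence $r(c)>2$ by Theorem \ref{two}.

If $w$ is removed, then $\succ_0$ explains all remaining choices. If $x_i$ is removed, then the order $x_{i+1}\succ x_{i+2}\succ\dots\succ x_{i-1}\succ w$ explains the remaining exceptional triples, and $\succ_0$ explains the rest. \qed

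\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}
\item Apesteguia, J. and M. A. Ballester (2010): ``The computational complexity of rationalizing behavior,'' \emph{Journal of Mathematical Economics}, 46, 356--363.
\item Bhardwaj, B. and M. LiCalzi (2026): ``Choice via dual ownership,'' arXiv:2610.06428.
\item Bhardwaj, B. and K. Manocha (2021): ``Choice by rejection,'' arXiv:2108.07424.
\item Demuynck, T. (2011): ``The computational complexity of rationalizing boundedly rational choice behavior,'' \emph{Journal of Mathematical Economics}, 47, 425--433.
\item Falmagne, J.-C. (1978): ``A representation theorem for finite random scale systems,'' \emph{Journal of Mathematical Psychology}, 18, 52--72.
\item Fiorini, S., S. Massar, S. Pokutta, H. R. Tiwary and R. de Wolf (2015): ``Exponential lower bounds for polytopes in combinatorial optimization,'' \emph{Journal of the ACM}, 62, Article 17.
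\item Horan, S. (2016): ``A simple model of two-stage choice,'' \emph{Journal of Economic Theory}, 162, 372--406.
\item Jansen, K. (2026): ``Precedence constraint scheduling on a fixed number of machines,'' arXiv:2611.09392.
\item Kaibel, V. and S. Weltge (2015): ``A short proof that the extension complexity of the correlation polytope grows exponentially,'' \emph{Discrete \& Computational Geometry}, 53, 397--401.
\item Kalai, G., A. Rubinstein and R. Spiegler (2002): ``Rationalizing choice functions by multiple rationales,'' \emph{Econometrica}, 70, 2481--2488.
\item Kim, E. J. and D. Gon\c{c}alves (2013): ``On exact algorithms for the permutation CSP,'' \emph{Theoretical Computer Science}, 511, 109--116; arXiv:1203.2801.
\item Kopylov, I. (2019): ``Minimal rationalizations,'' working paper.
\item Lokshtanov, D., D. Marx and S. Saurabh (2011): ``Slightly superexponential parameterized problems,'' in \emph{Proceedings of the 22nd ACM--SIAM Symposium on Discrete Algorithms}, 760--776.
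\item Megiddo, N. and U. Vishkin (1988): ``On finding a minimum dominating set in a tournament,'' \emph{Theoretical Computer Science}, 61, 307--316.
\item Papadimitriou, C. H. and M. Yannakakis (1996): ``On limited nondeterminism and the complexity of the V-C dimension,'' \emph{Journal of Computer and System Sciences}, 53, 161--170.
\end{list}

\end{document}
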